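# Tree-level correlators of the five scalars on the AdS₂ string

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study connected correlators of the five protected scalars on the half-BPS Wilson line in planar $\mathcal N=4$ super Yang-Mills at leading order at strong coupling, for any number of points and arbitrary polarizations. We solve the Virasoro constraint of the dual string as a first-order equation, which avoids any use of the reparametrization action. This gives a finite recursion for the $2n$-point function, and shows that it is built from rational functions and single-valued multiple polylogarithms of weight at most $n-1$. At six points we obtain a closed formula that includes the $S^5$ exchange diagrams and extends the known result for identical scalars. We check it against localization, and extract the OPE coefficient of three copies of the lightest singlet through order $1/\lambda$.

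## 1 Introduction

A single higher-point function in a conformal field theory contains OPE data that would otherwise have to be collected from infinitely many four-point functions. In holographic theories this information is hard to reach, because Witten diagrams quickly become intractable as legs are added. It is therefore useful to have an example in which tree-level correlators are under control at every multiplicity.

We show that the half-BPS Wilson line in planar $\mathcal N=4$ super Yang-Mills is such an example. The line carries five protected scalars $\Phi^I$ of dimension one, which are dual to the $S^5$ fluctuations of a string with AdS₂ worldsheet [3]. Let $O_i\propto u_i\cdot\Phi(x_i)$, normalized so that $\langle O_1O_2\rangle=u_1\cdot u_2/x_{12}^2$. At large 't Hooft coupling,

$$\langle O_1\cdots O_{2n}\rangle_{\rm conn}=\lambda^{-(n-1)/2}\left(\mathcal A_{2n}+O(\lambda^{-1/2})\right),\tag{1.1}$$

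where $\mathcal A_{2n}$ is determined by the classical string.

The four-point function was computed at tree level in [3] and bootstrapped to higher orders in [4,5]. Multipoint functions have been computed at weak coupling [6,7]. Their Ward identities were studied in [8], and a strong-coupling bootstrap of a five-point function is described in [9]. Contact diagrams in AdS₂ with any number of legs were evaluated in [10].

The closest result to ours is that of Giombi, Komatsu, Offertaler and Shan [1], who used the conformal gauge formalism of [2] to compute $\mathcal A_6$ for six *identical* scalars. They left the case of general polarizations open, because it requires exchange diagrams of the interacting $S^5$ modes. Their method also needs a new order of the reparametrization action at each higher multiplicity. To our knowledge, no $\mathcal A_{2n}$ with $n\ge3$ has been published for generic positions and polarizations.

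We obtain three results.

1. For every $n$ and all polarizations, $\mathcal A_{2n}$ follows from a finite recursion whose integrals are all done by partial fractions and integration by parts. It is a combination of single-valued multiple polylogarithms of weight at most $n-1$, eq. (3.9).
2. The general six-point function is given in closed form by eq. (4.15).
3. The three-point coefficient of the lightest singlet, an application proposed in [1], is given through order $1/\lambda$ by eq. (5.7).

Several of our tools are standard. Organizing tree diagrams by nilpotent sources goes back to [11], and a recursion of this kind was used for scalar potentials in AdS₂ in [12]. Minimal surfaces in AdS₃ were constructed order by order in [13]. Inverting $\partial\bar\partial$ on single-valued polylogarithms [14] is the method of graphical functions [15].

Section 2 sets up the classical problem. Section 3 derives the recursion and the bound on the weight. Section 4 computes the six-point function. Section 5 compares it with localization and extracts OPE data, and Section 6 lists what remains open.

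## 2 Correlators on the AdS₂×S⁵ string in conformal gauge

### 2.1 The classical string

The transverse AdS₅ modes and the fermions enter the action at least quadratically. They are therefore not exchanged in tree diagrams with external $S^5$ legs, and we can work in AdS₂×S⁵.

The worldsheet is the upper half-plane $w=t+is$, with $\partial=\partial_w$. On AdS₂ we use $Z=x+iz$ with metric $|dZ|^2/z^2$. On $S^5$ we use the unit vector $Y=(y,\sqrt{1-y^2})$ with $y\in\mathbb R^5$. The boundary conditions are $Z(t)=\alpha(t)$ and $y(t)=\tilde y(\alpha(t))$, where $\tilde y$ is the source and $\alpha$ is a reparametrization of the line. Following [1,2], connected tree-level correlators are generated by

$$W[\tilde y]=\operatorname*{ext}_{\alpha}\Big(-S_L[\alpha]+W_S[\tilde y\circ\alpha]\Big),\qquad W_S=-\frac{T_s}{2}\int dt\,ds\,|\nabla Y|^2\Big|_{\text{on shell}}.\tag{2.1}$$

Here $T_s=\sqrt\lambda/2\pi$, and $S_L$ is the on-shell action of $Z$. The extremization over $\alpha$ is equivalent to the Virasoro constraint [2].

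The sphere equation of motion is

$$\partial\bar\partial y=-(\partial Y\cdot\bar\partial Y)\,y,\qquad \partial Y\cdot\bar\partial Y=\partial y\cdot\bar\partial y+\frac{(y\cdot\partial y)(y\cdot\bar\partial y)}{1-y^2}.\tag{2.2}$$

It implies that $\mathcal T=\partial Y\cdot\partial Y$ is holomorphic. The Virasoro constraint $\partial Z\partial\bar Z/z^2+\mathcal T=0$, after complex conjugation, reads

$$\bar\partial Z=\frac{(Z-\bar Z)^2\,\bar{\mathcal T}}{4\,\bar\partial\bar Z}.\tag{2.3}$$

This first-order equation implies the equation of motion of $Z$, by a classical property of harmonic maps between surfaces. Indeed, let $\tau=\partial\bar\partial Z-2\partial Z\bar\partial Z/(Z-\bar Z)$. Then $\bar\partial(\partial Z\partial\bar Z/z^2)=0$ gives $\tau\,\partial\bar Z+\bar\tau\,\partial Z=0$. Together with its conjugate, this forces $\tau=0$ whenever $|\partial Z|\ne|\bar\partial Z|$, which holds in perturbation theory around $Z=w$.

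Since (2.1) is stationary in $\alpha$, its variation comes only from the boundary term of $W_S$. Wherever $\tilde y$ vanishes,

$$\frac{\delta W}{\delta\tilde y(x)}=T_s\,p(x),\qquad p(\alpha(t))=\frac{\partial_sy(t)}{\alpha'(t)}.\tag{2.4}$$

Thus (2.2)–(2.4) determine the correlators, and $S_L$ is never needed.

### 2.2 Point sources

We take

$$\tilde y(x)=\pi\sum_iJ_i\,u_i\,\delta(x-x_i),\tag{2.5}$$

with distinct $x_i$ and commuting parameters obeying $J_i^2=0$. All expressions are then multilinear in the sources, and can be smeared against test functions with disjoint supports. The unit-normalized operators are $O_i=\sqrt{\pi/T_s}\;u_i\cdot y(x_i)$. Writing $[\,\cdot\,]$ for the coefficient of a monomial,

$$\mathcal A_{2n}=\frac{2^n}{\sqrt\lambda}\,[W]_{J_1\cdots J_{2n}}=2^{n-1}\,\big[u_{2n}\cdot p(x_{2n})\big]_{J_1\cdots J_{2n-1}}.\tag{2.6}$$

On the worldsheet the boundary condition becomes

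$$y(t)=\pi\sum_i\theta_iu_i\,\delta(t-t_i),\qquad \alpha(t_i)=x_i,\qquad\theta_i=\frac{J_i}{\alpha'(t_i)}.\tag{2.7}$$

The $i$-th source is multiplied by $J_i$, so terms of $\alpha$ containing $\theta_i$ can be dropped in the $i$-th relation. We will see that the remaining terms are smooth at $t_i$.

## 3 Correlators with any number of points

### 3.1 The recursion

We first regard $t_i$ and $\theta_i$ as given. Equations (2.2) and (2.3) are compatible with the reflection $y(\bar w)=-y(w)$, $Z(\bar w)=\overline{Z(w)}$. We solve them on the whole plane, and the reflection then enforces the boundary conditions.

Expand $y=\sum_I\theta^Iy_I$ and $Z=w+\zeta$, with $\zeta=\sum_I\theta^I\zeta_I$. Here $I$ is a set of insertion points and $\theta^I=\prod_{i\in I}\theta_i$. Only odd $|I|$ occur in $y$, and only even $|I|$ in $\zeta$. The recursion starts from

$$y_i=u_iK_i,\qquad K_i=\operatorname{Im}f_i,\qquad f_i=\frac1{t_i-w},\tag{3.1}$$

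and continues with

$$y_I(w)=-\frac1\pi\int_{\mathbb C}d^2w'\,\log|w-w'|^2\;\big[(\partial Y\cdot\bar\partial Y)\,y\big]_I(w'),\qquad|I|\ge3,\tag{3.2}$$

$$\zeta_I(w)=\frac1\pi\int_{\mathbb C}\frac{d^2w'}{w-w'}\left[\frac{(Z-\bar Z)^2\,\bar{\mathcal T}}{4(1+\bar\partial\bar\zeta)}\right]_I(w').\tag{3.3}$$

The right-hand sides involve only smaller sets. Equation (3.3) fixes the worldsheet $SL(2,\mathbb R)$ by imposing $\zeta\to0$ at infinity.

These integrals converge without regularization. To see this, let $r=|w-t_i|$, and let all estimates hold up to powers of logarithms. We claim that $\zeta_I$, and $y_I$ with $|I|\ge3$, have the following properties:

- They obey the reflection conditions, are continuous, and are smooth away from the $t_i$ with $i\in I$.
- Their gradients are $O(1)$ near these points.
- They decay as $1/|w|$, with gradients decaying as $1/|w|^2$.

Assume this for smaller sets. In each term of a source, exactly one factor carries a given index $i\in I$, and the other factors are smooth at $t_i$.

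In (3.2), the most singular factor is $\nabla K_i=O(r^{-2})$. It always comes with an undifferentiated $y$, which is $O(s)$. The source is therefore $O(1/r)$. It is also odd under reflection and decays as $|w|^{-5}$. The claims for $y_I$ follow from the integral.

In (3.3), the factor $\bar{\mathcal T}$ may be $O(r^{-2})$, but in that case $(Z-\bar Z)^2=O(s^2)$. The source is therefore $O(1)$ near $t_i$, and it decays as $|w|^{-2}$. Hence $\zeta_I(w)-\zeta_I(t_i)=O(r)$, and $\zeta_I=O(1/|w|)$ at infinity. The gradient bounds follow by differentiating the local expansions of $\zeta_I$. These expansions are established in Section 3.3, as part of the same induction.

We have thus constructed the classical solution, with $\alpha(t)=t+\zeta(t)$. It remains to solve (2.7), together with $\alpha(t_{2n})=x_{2n}$, and to substitute into (2.4) and (2.6). This is a finite iteration because $t_i-x_i$ is nilpotent.

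### 3.2 Single-valued polylogarithms

Let $\mathcal L_k$ be the $\mathbb Q$-span of weight-$k$ products of single-valued multiple polylogarithms whose letters and endpoints are among the points $w,t_i$. We use the following known properties [14,16,17,18].

**(P1)** $\mathcal L_0=\mathbb Q$, the space $\mathcal L_1$ is spanned by the $\log|a-b|^2$, and $\mathcal L_j\mathcal L_k\subset\mathcal L_{j+k}$. These functions are real-analytic when the points are distinct. Conjugating all the points conjugates the function, and this operation preserves $\mathcal L_k$.

**(P2)** For $L\in\mathcal L_k$ and any one of the points $a$, we have $\partial_aL=\sum_{b\ne a}L_b/(a-b)$ with $L_b\in\mathcal L_{k-1}$.

**(P3)** For $L\in\mathcal L_k$, the function $L/(w-t_i)$ has a $\partial$-primitive in $\mathcal L_{k+1}$.

**(P4)** Near $w=t_i$, a function $L\in\mathcal L_k$ is a sum over $j\le k$ of $\log^j|w-t_i|^2$ times a convergent power series in $w-t_i$ and its conjugate. The coefficients of this series have weight at most $k-j$, with rational prefactors whose only poles are at coincident points. The same holds at infinity.

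**(P5)** For $L\in\mathcal L_k$, the combination $\bar L+(-1)^kL$ is a sum of products of functions of lower weight.

By (P1), the conjugates of (P2) and (P3) hold as well.

We now take the $t_i$ real. Let $\mathcal R$ be the ring of rational functions of the $t_i$ over $\mathbb Q(i)$ with poles only at $t_i=t_j$. Let $\mathcal O=\mathcal R[w,f_1,f_2,\ldots]$, and let $\bar{\mathcal O}$ be its conjugate. Define

$$\mathcal F_k=\mathcal O\,\bar{\mathcal O}\,\mathcal L_{\le k},\qquad\mathcal G_k=\mathcal F_{k-1}+(\mathcal O+\bar{\mathcal O})\,\mathcal L_k,\tag{3.4}$$

with $\mathcal F_k=0$ for $k<0$. The space $\mathcal G_k\subset\mathcal F_k$ consists of functions whose top-weight coefficients are sums of a holomorphic and an antiholomorphic term.

By partial fractions, any $\rho\in\mathcal O$ can be written as $\rho=q'+\sum_ic_i/(w-t_i)$ with $q\in\mathcal O$ and $c_i\in\mathcal R$. A primitive of $\rho L$ is then

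$$\partial^{-1}(\rho L)=qL+\sum_ic_i\,\partial^{-1}\frac{L}{w-t_i}-\partial^{-1}(q\,\partial L).\tag{3.5}$$

The second term is given by (P3), and the last has lower weight by (P2). The rule therefore terminates, and gives

$$\partial^{-1}(\mathcal O\mathcal L_k)\subset\mathcal R\mathcal L_{k+1}+\mathcal O\mathcal L_{\le k},\qquad\partial^{-1}\mathcal F_k\subset\mathcal G_{k+1},\qquad\bar\partial^{-1}\mathcal F_k\subset\mathcal G_{k+1}.\tag{3.6}$$

### 3.3 The weight of the correlators

Each use of (3.2) involves two integrations, so one might expect the weight to grow by two at each step. We now show by induction that it grows by at most one:

$$y_I\in\mathcal G_k\quad(|I|=2k+1),\qquad\zeta_I\in\mathcal F_k\quad(|I|=2k).\tag{3.7}$$

**The sphere.** The case $k=0$ is (3.1). For $k\geq1$, a term of the source in (3.2) with $2j+1$ factors of $y$ has weight at most $k-j$. Terms with five or more factors thus lie in $\mathcal F_{k-2}$.

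For the cubic terms, note that $\partial\mathcal G_a\subset(\partial\mathcal O)\mathcal L_a+\mathcal F_{a-1}$, and similarly for $\bar\partial$. They therefore lie in

$$(\partial\mathcal O)(\bar\partial\bar{\mathcal O})(\mathcal O+\bar{\mathcal O})\,\mathcal L_{k-1}+\mathcal F_{k-2}.$$

So the source is a sum of an element of $\mathcal F_{k-2}$, terms of the form $\rho(w)\,\bar q'(\bar w)\,L$ with $L\in\mathcal L_{k-1}$, and conjugates of such terms.

By (3.6), $\bar\partial^{-1}\partial^{-1}$ maps $\mathcal F_{k-2}$ into $\mathcal G_k$. For a term $\rho\,\bar q'L$, set $V=\partial^{-1}(\rho L)$, which lies in $\mathcal R\mathcal L_k+\mathcal O\mathcal L_{\le k-1}$. Then $\bar\partial V\in\mathcal F_{k-1}$, and

$$U=\bar q\,V-\bar\partial^{-1}(\bar q\,\bar\partial V)\ \in\ \mathcal G_k\qquad\text{obeys}\qquad\partial\bar\partial U=\rho\,\bar q'L.\tag{3.8}$$

Adding these contributions gives a particular solution $U_I\in\mathcal G_k$ away from the $t_i$.

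The difference $y_I-U_I$ is harmonic and single-valued, with at most power growth at the $t_i$ and at infinity. It is therefore the sum of a rational function of $w$, a rational function of $\bar w$, and $\sum_ic_i\log|w-t_i|^2$. Since $y_I$ is continuous and vanishes at infinity, these terms must cancel the corresponding terms in the local expansions of $U_I$. By (P4), the coefficients of the rational functions have weight at most $k$, and the $c_i$ have weight at most $k-1$. Hence $y_I\in\mathcal G_k$.

**The longitudinal modes.** The result just proved gives $\mathcal T_I\in\mathcal F_{a-1}$ for $|I|=2a$. Every term of the source in (3.3) contains one factor of $\bar{\mathcal T}$, so for $|I|=2k$ the source lies in $\mathcal F_{k-1}$. By (3.6) it has a $\bar\partial$-primitive in $\mathcal F_k$. This primitive differs from $\zeta_I$ by a rational function of $w$, which is fixed from the local expansions as above. This proves (3.7).

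**The correlator.** Consider power series in the sources whose coefficient of degree $d$ has weight at most $\lfloor d/2\rfloor$. By (3.7), both $\alpha$ and $\partial_sy$ are of this type. The class is closed under products and under derivatives with respect to the positions. It is therefore preserved by the iterative solution of (2.7), and it contains $p(x_{2n})$.

Taking $d=2n-1$ in (2.6), we arrive at our first result. For every $n$,

$$\boxed{\ \mathcal A_{2n}=\sum_{\text{pairings}}\Big(\prod_{\text{pairs }(ab)}u_a\cdot u_b\Big)\sum_\mu r_\mu(x)\,L_\mu(x),\qquad L_\mu\in\mathcal L_{\le n-1}.\ }\tag{3.9}$$

For each pairing the sum over $\mu$ is finite. The $r_\mu$ are rational functions with poles only at $x_i=x_j$, and the same expression holds for every ordering of the points.

At real points each $L_\mu$ is real by (P1). Property (P5) then expresses every function of even weight through products of functions of lower weight. So only functions of odd weight are needed as generators. In particular, $\mathcal A_6$ contains no dilogarithms, while $\mathcal A_8$ and $\mathcal A_{10}$ require only logarithms and functions of weight three.

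Polylogarithms with weight bounded by the order of perturbation theory are an ansatz in the four-point bootstrap [4,5]. Equation (3.9) derives the analogous statement for all tree-level multipoint functions.

## 4 Connected six-point function

To get a compact formula at six points, it is more efficient to evaluate the action than $p$. We begin with $W_S$, setting $t_i=x_i$, and restore the reparametrization in Section 4.3.

### 4.1 The sphere at third order

Let $f=\sum_a\theta_au_af_a$. In this section $y=\operatorname{Im}f$ denotes the linear solution, and $h=\operatorname{Re}f$. Introduce the matrix

$$M(w)=\sum_{a\ne c}\theta_a\theta_c\,m_{ca}(w)\,u_cu_a^T,\qquad m_{ca}=\frac{\operatorname{Re}f_a}{x_{ca}}+\frac1{x_{ca}^2}\log\left|\frac{w-x_a}{w-x_c}\right|.\tag{4.1}$$

It is harmonic. Using $f_af_c=(f_a-f_c)/x_{ca}$, one finds

$$\partial M=\tfrac12f\,f'^{\,T},\qquad M+M^T=hh^T-yy^T.\tag{4.2}$$

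The first identity gives $\partial\bar\partial(My)=-\frac12(f'\cdot\bar f')\,y$, while (2.2) at third order is $\partial\bar\partial y^{(3)}=-\frac14(f'\cdot\bar f')\,y$. The bounded solution with zero boundary values is therefore

$$y^{(3)}=\tfrac12(My-H),\qquad H=\sum_b\theta_bK_b\,M(x_b)\,u_b,\tag{4.3}$$

where the harmonic term $H$ removes the poles at the points $x_b$.

By (2.6), the sphere contribution to the coefficient of $(u_a\cdot u_b)(u_c\cdot u_d)$ in $\mathcal A_4$ is $x_{bd}^{-2}[m_{ca}(x_d)-m_{ca}(x_b)]+(a\leftrightarrow b)$. This equals

$$\sigma(ab|cd)=\frac{1}{x_{ac}^2x_{bd}^2}\log\left|\frac{x_{ad}x_{bc}}{x_{ab}x_{cd}}\right|+\frac{1}{x_{ad}^2x_{bc}^2}\log\left|\frac{x_{ac}x_{bd}}{x_{ab}x_{cd}}\right|-\frac1{x_{ac}x_{ad}x_{bc}x_{bd}}.\tag{4.4}$$

Green's formula gives $\partial_sy^{(3)}(x_d)=\frac1\pi\int K_d\,|\nabla y|^2y$. Comparing the two expressions,

$$\int_{s>0}dt\,ds\;(\nabla K_a\cdot\nabla K_b)\,K_cK_d=\frac\pi4\,\sigma(ab|cd).\tag{4.5}$$

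### 4.2 Contact and exchange diagrams

The quartic and sextic terms of the sphere action are $S_4=\frac{T_s}8\int|\nabla(y^2)|^2$ and $S_6=\frac{T_s}8\int y^2|\nabla(y^2)|^2$. At sixth order the on-shell action is $S_6+\frac12\delta S_4$, with $\delta y=y^{(3)}$. The first term is the contact diagram, and the second is the sum of the exchange diagrams.

We integrate by parts using $\nabla^2(y^2)=2|\nabla y|^2$. There are no boundary terms: $y^2$ and $y\cdot y^{(3)}$ are bounded, and they are $O(s^2)$ away from their own insertion points. This gives

$$W_S^{(6)}=\frac{T_s}2\int|\nabla y|^2\left(y\cdot y^{(3)}+\tfrac14(y^2)^2\right).\tag{4.6}$$

Only the symmetric part of $M$ contributes to $y^TMy$, and by (4.2) that part contains no logarithms. Substituting (4.3), the $(y^2)^2$ terms cancel and we are left with

$$W_S^{(6)}=\frac{T_s}8\int|\nabla y|^2\left((h\cdot y)^2-2\,y\cdot H\right).\tag{4.7}$$

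Moreover,

$$h\cdot y=\tfrac12\operatorname{Im}(f\cdot f)=\sum_{i<j}\theta_i\theta_j\,u_i\cdot u_j\,\frac{K_j-K_i}{x_{ij}}.\tag{4.8}$$

The bracket in (4.7) is thus a quadratic form in the $K$'s with $w$-independent coefficients. Every remaining integral is the four-point integral (4.5).

The coefficient of $\theta_i\theta_j\theta_k\theta_l\,(u_i\cdot u_j)(u_k\cdot u_l)\,K_iK_k$ in the bracket is $2\Lambda(ij|kl)$, where

$$\Lambda(ij|kl)=\frac1{x_{ij}x_{kl}}-m_{jl}(x_k)-m_{lj}(x_i)=\frac{x_{ik}}{x_{ij}x_{kl}x_{jl}}+\frac1{x_{jl}^2}\log\left|\frac{x_{il}x_{jk}}{x_{ij}x_{kl}}\right|.\tag{4.9}$$

The factor $|\nabla y|^2$ supplies $2(u_a\cdot u_b)\nabla K_a\cdot\nabla K_b$. By (2.6) and (4.5), each such term contributes $\frac12\,\sigma(ab|ik)\,\Lambda(ij|kl)$ to the corresponding flavor structure of $\mathcal A_6$.

### 4.3 The reparametrization mode

At second order, (2.3) reads $\bar\partial\zeta_{ab}=-\frac18u_a\cdot u_b\,(w-\bar w)^2\bar f_a^2\bar f_b^2$. The solution that decays at infinity is

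$$\zeta_{ab}=\frac{u_a\cdot u_b}{8x_{ab}^2}\left[\frac{2(w-x_a)(w-x_b)}{x_{ab}}\log\left|\frac{w-x_a}{w-x_b}\right|^2+\frac{(w-x_a)^2}{\bar w-x_a}+\frac{(w-x_b)^2}{\bar w-x_b}+2w-x_a-x_b\right].\tag{4.10}$$

On the boundary this is $u_a\cdot u_b\,v_{ab}/(2x_{ab}^2)$, with

$$v_{ab}(x)=x-\frac{x_a+x_b}2+\frac{(x-x_a)(x-x_b)}{x_{ab}}\log\left|\frac{x-x_a}{x-x_b}\right|.\tag{4.11}$$

This agrees with the response of the reparametrization mode found in [1].

We denote pairs of points by $P,Q,R$, and write $x_R^2=x_{ab}^2$ for $R=(ab)$. By (2.7), the pair $R$ acts on a correlator of the other points through the operator $D_R$ defined by

$$\delta_R=-\sum_iv_R(x_i)\,\partial_i,\qquad D_R=\delta_R-\sum_iv_R'(x_i).\tag{4.12}$$

The sums run over the points of the correlator being acted on. In particular, $D_Q\,x_P^{-2}=g_{PQ}\,x_P^{-2}$, where

$$g_{(ab)(cd)}=-2-\frac{1+\xi}{1-\xi}\log|\xi|,\qquad\xi=\frac{x_{ac}x_{bd}}{x_{ad}x_{bc}}.\tag{4.13}$$

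The coefficient of the flavor structure $(P|Q)$ in $\mathcal A_4$ is then $g_{PQ}/(x_P^2x_Q^2)+\sigma(P|Q)$.

At sixth order, the terms of (2.1) fall into three groups.

The first group uses only $S_L$ and the quadratic part of $W_S$. It is the correlator $\langle UUVVWW\rangle_{\rm c}$ computed in [1], whose contribution to $\mathcal A_6$ is

$$\frac1{x_P^2x_Q^2x_R^2}\sum_{\rm cyc}\Big(g_{PQ}\,g_{PR}+\tfrac12\,\delta_R\,g_{PQ}\Big).\tag{4.14}$$

The sum is over the three cyclic permutations of $P,Q,R$. The functions called $G$ and $F$ in [1] are $g/\sqrt\lambda$ and $\delta_R\log|\xi|/(2\sqrt\lambda)$.

The second group is linear in the quartic part of $W_S$. By stationarity, it is the first variation of that part under the boundary value of (4.10). This gives $x_R^{-2}D_R\,\sigma(P|Q)$ for each choice of $R$.

The third group is $W_S^{(6)}$, evaluated at $\alpha(t)=t$.

Adding the three groups gives our result for the connected six-point function:

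$$\boxed{\begin{aligned}\mathcal A_6&=\sum_{15\text{ pairings}}(u_1\cdot u_2)(u_3\cdot u_4)(u_5\cdot u_6)\;\mathcal A(12|34|56),\\[4pt]\mathcal A(P|Q|R)&=\sum_{\rm cyc}\Bigg[\frac{g_{PQ}\,g_{PR}+\frac12\delta_Rg_{PQ}}{x_P^2x_Q^2x_R^2}+\frac{D_R\,\sigma(P|Q)}{x_R^2}+\frac12\sum_{\substack{(ij)=Q\\(kl)=R}}\sigma(P|ik)\,\Lambda(ij|kl)\Bigg].\end{aligned}}\tag{4.15}$$

The inner sum has four terms, one for each way of ordering the points within $Q$ and within $R$. The result is a quadratic polynomial in logarithms with rational coefficients, as (3.9) requires.

For identical scalars the last two groups drop out. The sum of $\sigma$ over the three pairings vanishes. Also, with a single flavor $6H=\operatorname{Im}f^3$, so the integrand of (4.7) is proportional to the total derivative $\nabla^2(y^6)$. We then recover the result of [1].

## 5 Localization and OPE data

### 5.1 The topological limit

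For polarizations with $u_i\cdot u_j=x_{ij}^2$ the correlators are independent of the positions. They are given by area derivatives of the 1/8-BPS Wilson loop [19]. At strong coupling the logarithm of its expectation value is $\sqrt\lambda\sqrt{1-a^2}$, where $2\pi(1+a)$ is the area. The second, fourth and sixth derivatives at $a=0$ are $-\sqrt\lambda$, $-3\sqrt\lambda$ and $-45\sqrt\lambda$. Localization therefore predicts $\mathcal A_4=-3$ and $\mathcal A_6=45$.

Let $\hat\sigma_{PQ}=x_P^2x_Q^2\,\sigma(P|Q)$. Label the three pairings of four points by $A=x_{12}x_{34}$, $B=x_{13}x_{42}$ and $C=x_{14}x_{23}$, so that $A+B+C=0$. Then

$$g_A=-2+\frac{B-C}A\log\left|\frac CB\right|,\qquad\hat\sigma_A=\frac{A^2}{B^2}\log\left|\frac CA\right|+\frac{A^2}{C^2}\log\left|\frac BA\right|+\frac{A^2}{BC},\tag{5.1}$$

and cyclically. Summing over the three pairings gives $\sum_A(g_A+\hat\sigma_A)=-3$, as predicted.

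At six points we use two identities. The first is

$$x_P^2x_Q^2\,D_R\,\sigma(P|Q)=\delta_R\hat\sigma_{PQ}+\hat\sigma_{PQ}\,(g_{PR}+g_{QR}).$$

The second is

$$x_{ij}^2x_{kl}^2\,\Lambda(ij|kl)+(j\leftrightarrow l)=-x_{ik}^2\left(1+g_{(ik)(jl)}\right).$$

The four-point result also gives $\sum_A\delta_R\hat\sigma_A=-\sum_A\delta_Rg_A$. With these, (4.15) becomes $\mathcal A_6=\sum_RX_R$, summed over the 15 pairs $R$, where

$$X_R=\sum_A\Big[\tfrac12(g_A+\hat\sigma_A)\,\gamma_A-\tfrac12\delta_Rg_A-\hat\sigma_A\Big].\tag{5.2}$$

Here $A$ runs over the pairings $(P|Q)$ of the four points outside $R$, and $\gamma_A=g_{PR}+g_{QR}$.

From (4.12), $\gamma_A=-2\delta_R\log|A|-\sum_iv_R'(x_i)$. It follows that $\delta_R\log|A/B|=\frac12(\gamma_B-\gamma_A)$ and $\sum_AA\gamma_A=0$.

The first two terms of (5.2) contribute $\pm AC(\gamma_C-\gamma_A)/(2B^2)$ to the coefficient of the explicit $\log|A/C|$, and so cancel. The same holds for the cyclic images. Their remaining part is $\sum_A\big(A^2/(BC)-\frac32\big)\gamma_A$. The constraint $\sum_AA\gamma_A=0$ implies $\sum_AA^2\gamma_A/(BC)=\sum_A\gamma_A$. Therefore

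$$X_R=3+\sum_Ag_A-\frac12\sum_A\gamma_A.\tag{5.3}$$

In the sum over $R$, each $g_{PQ}$ occurs once in the second term and twice in the third. Hence $\mathcal A_6=15\cdot3=45$, in agreement with localization. This check involves all three groups of terms in (4.15).

### 5.2 Three-point coefficient of the lightest singlet

Let $\phi_\parallel$ be the lightest nontrivial singlet in $\Phi\times\Phi$. Write its dimension as $2+\gamma$ and its OPE coefficient as $c>0$. From [5],

$$\gamma=-\frac5{\sqrt\lambda}+\frac{295}{24\lambda}+\ldots,\qquad c^2=\frac25(1+\kappa),\qquad\kappa=-\frac{43}{12\sqrt\lambda}+\frac{25}{12\lambda}+\ldots.\tag{5.4}$$

We contract the flavor indices within the pairs $(12)$, $(34)$ and $(56)$, and shrink these pairs to points $X_1,X_2,X_3$. Define $\ell_1=\log|x_{12}X_{23}/(X_{12}X_{13})|$ and its cyclic images. Let $e_1=\ell_1+\ell_2+\ell_3$, $e_2=\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3$ and $\ell'=\ell_2+\ell_3$.

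The limits we need follow directly from (4.4), (4.11) and (4.13). As $x_1,x_2\to X$, set $d=(X-x_a)(X-x_b)$ and $\ell=\log|x_{12}x_{ab}/d|$. Then

$$\frac{v_{12}(x)}{x_{12}^2}\to\frac1{6(x-X)},\qquad\frac{g_{(12)(ab)}}{x_{12}^2}\to\frac{x_{ab}^2}{6d^2},\qquad g_{(1a)(2b)}\to-2-\ell,$$

$$\sigma(12|ab)\to-\frac{2\ell+1}{d^2},\qquad\sigma(1a|2b)\to\frac{2\ell+1}{2d^2}.$$

The linear part of $v_R$ is a conformal Killing vector and can be dropped. For $R=(46)$, for example, one then has $\delta_R\ell_1\to-1$ and $v_R'(x_3)+v_R'(x_5)\to2+\ell'$. The poles of $\Lambda$ in $x_{12}$, $x_{34}$ and $x_{56}$ cancel in the inner sum of (4.15), leaving derivatives of $\sigma$.

There are three types of pairing. Omitting the factor $(X_{12}X_{13}X_{23})^{-2}$, their limits are:

| | $(12\vert34\vert56)$ | $(12\vert35\vert46)$ | $(23\vert45\vert61)$ |
|---|---|---|---|
| first group | $\frac1{12}$ | $-\frac{13}{12}-\frac13\ell'$ | $\frac{27}2+4e_1+e_2$ |
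| second group | $-2-\frac43e_1$ | $\frac{37}3+16\ell_1+\frac73\ell'+4\ell_1\ell'$ | $-9-5e_1-2e_2$ |
| third group | $15+8e_1+8e_2$ | $-4-4\ell_1-2\ell'-4\ell_1\ell'$ | $\frac98+e_1+e_2$ |
| total | $\frac{157}{12}+\frac{20}3e_1+8e_2$ | $\frac{29}4+12\ell_1$ | $\frac{45}8$ |

The last column governs the three-point function of protected composite operators, and its logarithms cancel as they should.

The three types occur 1, 6 and 8 times, with flavor factors $5^3$, $5^2$ and $5$. Their sum is

$$\mathcal A_6\to\frac{35375}{12}+\frac{4300}3\,e_1+1000\,e_2.\tag{5.5}$$

Two kinds of disconnected terms also contribute to the exchange of three singlets. Products of three two-point functions give $8\cdot5=40$. A two-point function times a connected four-point function gives $4(25c^2e^{\gamma\ell_a}-10)$ for each $a=1,2,3$. Denoting the three-point coefficient of $\phi_\parallel$ by $C_\parallel$, the OPE requires

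$$125\,c^3\,C_\parallel\,e^{\gamma e_1}=40+40\sum_{a=1}^3\Big[(1+\kappa)e^{\gamma\ell_a}-1\Big]+\frac{\mathcal A_6}\lambda+O(\lambda^{-3/2}).\tag{5.6}$$

The logarithms in this equation provide a second check. They require the coefficient of $e_2$ in (5.5) to be $40\cdot5^2=1000$, and that of $e_1$ to be $80\cdot5\cdot\frac{43}{12}=\frac{4300}3$. Both agree.

The constant term gives $125\,c^3C_\parallel=40\big(1+3\kappa+\frac{7075}{96\lambda}\big)$, that is,

$$\boxed{\ C_\parallel=\frac4{\sqrt{10}}\left(1-\frac{43}{8\sqrt\lambda}+\frac{5519}{128\,\lambda}+O(\lambda^{-3/2})\right).\ }\tag{5.7}$$

The first two terms follow from four-point data alone. The third requires the general six-point function.

## 6 Conclusions

We have reduced all tree-level correlators of the five protected scalars to a finite recursion, and identified the space of functions in which they lie. Two observations made this possible. The Virasoro constraint determines the longitudinal modes by itself, and reflecting the worldsheet turns the boundary conditions into single-valuedness. At six points there is a further simplification: the sum of the exchange and contact diagrams reduces to the four-point integral (4.5).

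Several questions remain. We have evaluated the correlators explicitly only through six points, where the weight bound is attained, and have not shown that irreducible functions of weight three actually occur at eight points. We have tested supersymmetry only in the topological limit, so it would be interesting to apply the full multipoint Ward identities [6,8] to (4.15). Finally, our arguments do not cover loops or external displacement operators. For the latter the target space is AdS₅, and the Virasoro constraint no longer suffices to determine the embedding.
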